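# Growth rates and central limit theorems for the ponds of 2D invasion percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damron and Sapozhnikov proved a central limit theorem for the number of outlets of invasion percolation on $\mathbb Z^2$, and left open the corresponding theorems for pond radii and outlet weights. We strengthen their theorem to an almost sure invariance principle. We also show that the law of the outlet counts at a given scale is a Hölder continuous function of the law of the critical loops at that scale. Combining this with the recently announced convergence of those loops to $\mathrm{CLE}_6$, we show that the outlet counts are asymptotically stationary. It follows that radii, weights and volumes have exact exponential rates, and that their fluctuations are governed by a single Brownian motion.

## 1. Introduction

### 1.1. The model

Give the edges of $\mathbb Z^2$ independent weights $\tau_e$, uniform on $[0,1]$. Start from the origin, and at each step add the lightest unused edge that touches the current graph. The limit $\mathcal S$ is the *invasion percolation cluster*. Its heaviest edge $\hat e_1$ is the first *outlet*, and $\hat e_{j+1}$ is the heaviest edge invaded after $\hat e_j$. The outlet weights $\hat\tau_j$ decrease to $p_c=1/2$. The outlets cut $\mathcal S$ into finite *ponds* $\hat V_1,\hat V_2,\dots$, with $\hat e_j$ leading from $\hat V_j$ to $\hat V_{j+1}$. Let $\hat R_n$ be the radius of $\hat V_1\cup\dots\cup\hat V_n$, and let $\hat M_n$ be its number of vertices.

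On regular trees, Goodman [12] proved laws of large numbers and central limit theorems for the logarithms of the pond statistics. On $\mathbb Z^2$, Damron and Sapozhnikov showed in [5] that $\log\hat R_n$ and $-\log(\hat\tau_n-p_c)$ are of order $n$. In [6] they proved a CLT and a strong law for the number of outlets in a box, and showed that these two logarithms have variance of order $n$. They could not obtain CLTs for them, because the mean number of outlets per scale might oscillate. Ruling this out requires a comparison of different scales.

On the triangular lattice, Garban, Pete and Schramm [9, 10, 11] constructed the scaling limits of near-critical percolation and of the invasion tree, following a proposal of Camia, Fontes and Newman [3]. They point out that their methods should apply to $\mathbb Z^2$ once Cardy's formula is known there. A related passage from critical to near-critical limits, for Voronoi percolation, appears in [20]. Yao [21] used a scaling limit to identify the constants in a CLT for critical first-passage percolation, and suggests in [22] that near-critical limits could sharpen [5, 6]. To our knowledge, the existence of the growth rates and the CLTs for ponds were open on every planar lattice.

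We take from [9, 10] the idea of replacing pivotal edges by pivotal boxes, but we construct no near-critical limit. Instead we open boxes at random and double their size repeatedly, controlling each doubling by an interpolation of Lindeberg type.

### 1.2. Notation

We write $\log=\log_2$ and $|\cdot|$ for the supremum norm. Let $B(z,r)=\{v:|v-z|\le r\}$ and $A(z;r,R)=\{v:r\le|v-z|\le R\}$, omitting $z$ when it is the origin. Let $\operatorname{Ann}(r,R)=B(R)\setminus B(r)$. An edge lies in a set if both its endpoints do, and $z(e)$ is the left or bottom endpoint of $e$. The constants $c,C\in(0,\infty)$ may change from line to line.

An edge is *$p$-open* if $\tau_e\le p$. Otherwise it and its dual edge are *$p$-closed*. The configuration of $p_c$-open edges is $\omega$. Unqualified, "open", "dual path" and "cluster" refer to $\omega$, and $U\leftrightarrow U'$ means that some cluster meets both sets.

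As in [6], $O_k$ is the number of outlets in $\operatorname{Ann}(2^{k-1},2^k)$, and
$$a_k=\mathbb EO_k,\qquad \mathbf O(n)=\sum_{k\le n}O_k,\qquad a(n)=\mathbb E\mathbf O(n),\qquad b(n)^2=\operatorname{Var}\mathbf O(n),$$
$$Q_n=\min\{k:\mathbf O(k)\ge n\},\qquad T_n=\min\{k:a(k)\ge n\}.$$

The interfaces between open and dual clusters are loops of two *types*: outer boundaries of open clusters, and boundaries of their holes. Two configurations are *$\eta$-close* if every loop of either one that lies in $[-1/\eta,1/\eta]^2$ and has diameter at least $\eta$ is within uniform distance $\eta$, up to parametrization, of a loop of the same type of the other. Let $\Delta(k,k')$ be the infimum of the $\eta$ for which critical percolation on $2^{-k}\mathbb Z^2$ and on $2^{-k'}\mathbb Z^2$ can be coupled to be $\eta$-close with probability at least $1-\eta$. This is the Camia–Newman distance [4], in the form used in [8].

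### 1.3. Main results

#### 1.3.1. Limit theorems for outlets

The first two theorems use no scaling limit. The first contains the CLT and the strong law of [6], and gives the exact order of the almost sure fluctuations.

**Theorem 1.** *On an enlarged probability space there is a standard Brownian motion $\mathbf B$ such that almost surely*
$$\mathbf O(n)-a(n)=\mathbf B(b(n)^2)+O(n^{0.45}).$$
*In particular, $\limsup_n\pm(\mathbf O(n)-a(n))/(b(n)\sqrt{2\ln\ln n})=1$ almost surely.*

The second is the main technical result.

**Theorem 2.** *There is $c>0$ such that for every $l\ge0$ and all $k,k'\ge1$,*
$$d_{TV}\big((O_k,\dots,O_{k+l}),(O_{k'},\dots,O_{k'+l})\big)\le C_l\big(\Delta(k,k')+2^{-\min(k,k')}\big)^c .$$

The remaining results also use the case $q=1$ of a recent preprint of OpenAI, which we quote and do not reprove.

**Theorem A** ([19, Sections 1.2 and 1.4]). *As $\delta\to0$, the collection of all interface loops of critical bond percolation on $\delta\mathbb Z^2$ converges in law to nested whole-plane $\mathrm{CLE}_6$. Here two collections are within $\varepsilon$ if there is a partial bijection between them that covers all loops of spherical diameter greater than $\varepsilon$ and matches loops at uniform spherical distance at most $\varepsilon$. Moreover, the one-arm and alternating four-arm exponents are $5/48$ and $5/4$.*

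Apart from these two numerical values, we use Theorem A only to deduce that $\Delta(k,k')\to0$.

**Theorem 3.** *As $k\to\infty$, the sequence $(O_{k+j})_{j\ge0}$ converges in law to a stationary sequence. There are $a,\sigma\in(0,\infty)$ such that $a_k\to a$ and $b(n)^2/n\to\sigma^2$. Consequently $\mathbf O(n)/n\to a$ almost surely, and*
$$\Big(\frac{\mathbf O(\lfloor nt\rfloor)-a(\lfloor nt\rfloor)}{\sigma\sqrt n}\Big)_{t\ge0}\Rightarrow(\mathbf B(t))_{t\ge0}.$$

#### 1.3.2. Consequences for the ponds

With $p_m$ and $\pi_1$ as in Section 2, put $\phi(k)=-\log(p_{2^k}-p_c)$ and $\psi(k)=\log(4^k\pi_1(1,2^k))$. Define
$$Y_n=\big(Q_n,\ \log\hat R_n,\ -\log(\hat\tau_n-p_c),\ \log\hat M_n\big),\qquad y_n=\big(T_n,\ T_n,\ \phi(T_n),\ \psi(T_n)\big),$$
$$\mathbf u=\big(1,1,\tfrac34,\tfrac{91}{48}\big),\qquad\hat\sigma=\sigma a^{-3/2}.$$

**Theorem 4.** *Almost surely $Y_n/n\to\mathbf u/a$. Locally uniformly in $t$,*
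$$\frac{Y_{\lceil nt\rceil}-y_{\lceil nt\rceil}}{\sqrt n}\Rightarrow\hat\sigma\,\mathbf B(t)\,\mathbf u\qquad(Y_0=y_0=0).$$
*Coordinatewise, $\limsup_n\pm(Y_n-y_n)/\sqrt{2n\ln\ln n}=\hat\sigma\mathbf u$ almost surely. In particular,*
$$\frac{\log\hat R_n-\mathbb E\log\hat R_n}{\sqrt n}\Rightarrow N(0,\hat\sigma^2),\qquad \frac{\log(\hat\tau_n-p_c)-\mathbb E\log(\hat\tau_n-p_c)}{\sqrt n}\Rightarrow N\big(0,\tfrac9{16}\hat\sigma^2\big).$$

These include the CLTs asked for in the remark following Theorem 3 of [6].

**Remark.** We do not compute $a$ or $\sigma$. Nor do we prove that the centerings can be taken exactly linear, since Theorem A comes with no rate. The next statement shows that a rate for the *critical* model is all that is missing.

**Corollary 1.** *If in addition $\Delta(k,k')\le C2^{-c\min(k,k')}$, then $a(n)=an+O(1)$ and $y_n=n\mathbf u/a+O(\log n)$.*

### 1.4. Structure of the paper

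Section 2 lists the known results we use. Section 3 expresses the outlets through a Poisson process and establishes two four-arm estimates. Theorems 1–3 are proved in Section 4, and Theorem 4 and Corollary 1 in Section 5. Two lemmas about critical loops are deferred to the Appendix.

## 2. Correlation length and arm events

Let $L(p)$ be the finite-size correlation length and $p_m=\sup\{p:L(p)>m\}$, as in [6]. A *crossing cluster* of an annulus is a cluster of the configuration restricted to the annulus that meets both boundaries. Let $\pi_1(r,R)$ and $\pi(r,R)$ be the probabilities that $A(r,R)$ has at least one, respectively two, crossing clusters. Thus $\pi$ is the alternating four-arm probability. Both equal $1$ for $r\ge R$. Facts (1)–(4) are standard; see [15, 18].

**(1)** The RSW estimates hold up to scale $m$ for $p\in[p_c,p_m]$. In particular, for $R\le m$, a $p$-open circuit and a $p$-closed dual circuit around the origin exist in $A(r,R)$ with probability at least $1-C(r/R)^c$.

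**(2)** For $r\le r'\le R$ we have $\pi(r,R)\asymp\pi(r,r')\pi(r',R)$, and likewise for $\pi_1$. For some $\beta\in(0,1]$,
$$\pi(r,R)\ge c(r/R)^{2-\beta}.$$
Three crossing clusters occur with probability at most $C(r/R)^c\pi(r,R)$. Three alternating arms in a half-plane have probability at most $C(r/R)^2$, and five have probability at most $C(r/R)^{2+c}$.

**(3)** (Separation of arms, [18, Section 4].) Given $\delta>0$, there is $\eta>0$ with the following property for all large $r$. Outside an event of probability $\delta$, determined by the edges not in $B(r)$, any four alternating crossings of $\operatorname{Ann}(r,2r)$ can be replaced by crossings with the same colours and inner extremities that are well separated at scale $\eta$ on $\partial B(2r)$. Well-separated arms end far apart and carry fences, so they can be extended along prescribed disjoint corridors at a cost depending only on $\eta$ and the corridors. Prescribing landing areas and fences changes $\pi(r,R)$ by a bounded factor.

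**(4)** We have $p_m-p_c\asymp1/(m^2\pi(1,m))$. For $N\ge m$, a $p_m$-closed dual path of diameter at least $d$ meets $B(N)$ with probability at most $C(N/m)^2e^{-cd/m}$. A $p_m$-closed dual circuit around the origin of radius at least $d$ exists with probability at most $Ce^{-cd/m}$.

**(5)** ([6, Theorem 1 and Section 3].) All moments of $O_k$ are bounded uniformly in $k$, $a_k\asymp1$, and $b(n)^2\asymp n$. The strong mixing coefficients of $(O_k)$ satisfy $\alpha(m)\le Ce^{-cm}$, and $|\operatorname{Cov}(O_j,O_k)|\le Ce^{-c|j-k|}$. Sums of $m$ consecutive variables $O_k-a_k$ have fourth moment at most $Cm^2$.

## 3. Properties of the outlet variables

Fix $l\ge0$. Let $n=2^k$, let $K$ be a large power of two, and assume that $n$ exceeds a large fixed power of $K$. Put $N=K^3n$. Define the *source*, the *sink* and the set of *allowed* edges by
$$U_0=B(n/K),\qquad U_\infty=\{v:|v|\ge N\},\qquad\mathcal E=\{e:\ n/K+n/K^2\le|z(e)|\le N-N/K\}.$$

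### 3.1. Sprinkles

A *sprinkle* $x=(e,s,t)$ has a location $e\in\mathcal E$, a size $s\in\{0,1,2,4,\dots\}$ and a time $t\in[0,1]$. Its *footprint* $V(x)$ consists of the endpoints of $e$ if $s=0$, and is $B(z(e),s)$ otherwise. For a set $Y$ of sprinkles, $\omega^Y$ is $\omega$ with all edges in each footprint opened.

Let $\Pi$ be a finite set of sprinkles with distinct times. Form the graph on $\Pi\cup\{U_0,U_\infty\}$ in which two elements are adjacent if a cluster of $\omega$ meets both corresponding sets. Give the $i$th earliest sprinkle length $2^i$, and let $\Gamma(\Pi)$ be the shortest path from $U_0$ to $U_\infty$ (empty if there is none). It has no chords, and it is unique because different sets of sprinkles have different total lengths.

An *outlet of $\Pi$* is a sprinkle of $\Gamma(\Pi)$ whose time exceeds that of every subsequent sprinkle on the path. Let $Z(\Pi)\in\mathbb Z^{l+1}$ count the outlets located in $\operatorname{Ann}(2^{k+i-1},2^{k+i})$, $0\le i\le l$.

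Let $W(z;r,R)$ be the event that, for some $Y\subset\Pi$, the configuration $\omega^Y$ has two crossing clusters in $A(z;r,R)$. We record two deterministic facts.

**(a)** List the outlets in order as $x_1,x_2,\dots$, and put $x_0=U_0$. Then $x_{j+1}$ is the sprinkle whose arrival first joins $x_j$ to $U_\infty$. Indeed, the part of $\Gamma$ after $x_j$ is a shortest path, and a shortest path minimizes the latest time used.

**(b)** If $x\notin\Gamma(\Pi\cup\{x\})$, then adding $x$ changes neither $\Gamma$ nor $Z$, since comparisons between sets not containing $x$ are unaffected. If $x=(e,s,t)\in\Gamma(\Pi\cup\{x\})$, let $Y$ consist of the other sprinkles on this path. In $\omega^Y$ both source and sink are joined to $V(x)$, but not to each other. Hence $W(z(e);r,R)$ holds for $\Pi$ whenever $\max(s,1)\le r\le R\le n/(2K^2)$.

To fix the intensities, let $V$ be the footprint of size $s\le n/4$ at the edge $\langle0,(1,0)\rangle$, and let $H^\pm=B((\pm2n,0),n)$. Set
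$$v_s(n)=\mathbb P(V\leftrightarrow H^-,\ V\leftrightarrow H^+,\ H^-\not\leftrightarrow H^+),\qquad q_s=\frac{K^7}{n^2v_s(n)} .$$
By (3) and RSW, $v_s(n)\asymp\pi(\max(s,1),n)$. Let $\Pi^s$ be a Poisson process of sprinkles of size $s$, independent of $\omega$, with intensity $q_s\,dt$ at each allowed edge.

**Lemma 1.** *One can couple $\Pi^0$ with the weights so that, with probability at least $1-C_lK^{-c}$, the outlets of $\Pi^0$ and of $\mathcal S$ in $\operatorname{Ann}(n/4,2^ln)$ coincide.*

*Proof.* Give every edge a Poisson clock of rate $q_0$. Give an $\omega$-closed edge the weight $p(t)=1-e^{-q_0t}/2$, where $t$ is its first ring, and let $\Pi^0$ consist of the rings of allowed edges before time $1$. Put $p^-=p_{Kn}$ and $p^+=p_{n/K^3}$. By (4), $p^+\le p(1)$ for large $K$. By (1) and (4), the following hold with probability at least $1-C_lK^{-c}$.

- There is an open circuit $\mathcal C_1$ around the origin in $\operatorname{Ann}(2n/K,n/4)$.
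- There is a $p^-$-closed dual circuit $\mathcal D$ around the origin in $\operatorname{Ann}(2^{l+1}n,Kn)$.
- Open paths join $U_0$ to $\partial B(n/K+3n/K^2)$, and $U_\infty$ to $\partial B(N-3N/K)$.
- There is a $p^-$-open circuit $\mathcal C_2$ around the origin in $\operatorname{Ann}(N-3N/K,N-2N/K)$, joined to infinity by a $p^-$-open path.
- There is a $p^+$-open circuit around the origin in $\operatorname{Ann}(n/K+2n/K^2,n/K+3n/K^2)$, joined to $\mathcal C_2$ by a $p^+$-open path.

On this event $\Pi^0$ joins source to sink.

The outlets of $\mathcal S$ obey the recursion (a), started at the origin and with infinity as target. Indeed, after $\hat e_j$ is invaded, the process continues as the invasion from the outer endpoint of $\hat e_j$. The largest weight taken by an invasion is the least level at which its starting point is joined to infinity.

In both recursions, at levels at least $p^-$, a vertex inside $\mathcal C_2$ is joined to the target if and only if it is joined to $\mathcal C_2$. Let $p^\circ\in(p^-,p^+]$ be the least level at which $\mathcal C_1$ is joined to $\mathcal C_2$, and let $f$ be the edge of weight $p^\circ$. A term lying inside $\mathcal C_1$ is joined to the target at the larger of $p^\circ$ and the level at which it reaches $\mathcal C_1$. Its successor is therefore either inside $\mathcal C_1$ or equal to $f$. So both recursions reach $f$.

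Between $\mathcal C_1$ and $\mathcal C_2$ all edges are allowed, and any excursion of a path inside $\mathcal C_1$ can be replaced by an arc of $\mathcal C_1$. Thus the recursions agree from $f$ onward, as long as the weights exceed $p^-$. A term of weight at most $p^-$ is joined to the target at level $p^-$, so it lies outside $\mathcal D$. ∎

### 3.2. Four arms in the presence of sprinkles

The next lemma adapts to boxes the stability argument of [10, Lemma 8.4]. All radii in it are powers of two.

**Lemma 2.** *There are constants $c_0,C_1$ with the following property. Let $\Pi$ be a Poisson process of sprinkles of size at most $s$, where $s\ge1$, independent of $\omega$ and with total intensity at most $q$ per edge. If $q\sum_{s\le d\le\rho}d^2\pi(s,d)\le c_0$, the sum being over powers of two, then*
$$\bar\pi(r,R):=\sup_z\mathbb P(W(z;r,R))\le C_1\pi(r,R)\qquad(s\le r\le R\le\rho).$$

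*Proof.* We induct on $R$, and for fixed $R$ downward on $r$. The case $R/r\le2^{10}$ follows from (2).

Suppose that $Y$ witnesses $W(z;r,R)$, and that $\omega$ does not have two crossing clusters in $A(z;16r,R/16)$. Delete from $Y$, one at a time, the sprinkles meeting this smaller annulus. At some deletion, of a sprinkle $x$ located at $e$, the number of crossing clusters of $A(z;r,R)$ falls below two. Let $y=z(e)$, and let $d$ be the power of two with $d\le|y-z|<2d$. Then $8r\le d\le R/8$.

Opening $V(x)$ merges all clusters meeting it into one, and yet it increases the number of crossing clusters. So none of the merged clusters was crossing. One of them reaches the inner boundary, and another reaches the outer boundary. It follows that
$$W(z;r,d/2),\qquad W(y;s,d/8),\qquad W(z;4d,R)$$
all hold for $\Pi\setminus\{x\}$. These three annuli are more than $2s$ apart, so the events are independent. By the Mecke formula, the induction hypothesis and (2),
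$$\bar\pi(r,R)\le\pi(16r,R/16)+C\sum_dqd^2\,\bar\pi(r,d/2)\bar\pi(s,d/8)\bar\pi(4d,R)\le(C+CC_1^3c_0)\pi(r,R).$$
Choose first $C_1$ large and then $c_0$ small. ∎

Suppose that $q\le CK^7/(n^2\pi(s,n))$. By (2), the sum in Lemma 2 is then at most $CK^7(\rho/n)^\beta$. We may therefore fix $\rho=nK^{-C_0}\le n/(2K^2)$, with $C_0$ a large integer, and obtain
$$\mathbb P(W(z;r,\rho))\le K^C\pi(r,n)\qquad(s\le r\le\rho).\tag{3.1}$$

The edges between $\partial B(2^k)$ and $\partial B(2^k+1)$ are counted by no $O_j$. The following shows that this is harmless.

**Lemma 3.** *Almost surely, the number $\mathbf N(k)$ of outlets in $B(2^k)$ equals $\mathbf O(k)+O(1)$.*

*Proof.* There are $O(n)$ such edges at scale $n=2^k$. By Lemma 1 with $l=1$, fact (b), the Mecke formula and (3.1), one of them is an outlet with probability at most
$$CK^{-c}+Cn\,q_0K^C\pi(1,n)\le CK^{-c}+K^C/n.$$
Take $K$ to be a small power of $n$ and apply the Borel–Cantelli lemma. ∎

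### 3.3. Loss of memory

Let $V\subset B(s)$ be a footprint and $R>s$. The *state* $\xi_R(V)$ consists of the partition of $\partial B(R)$ induced by $\omega|_{B(R)}$, together with a mark on each class whose cluster meets $V$. Let $E(V,R)$ be the event that at least two classes are marked, and let $\nu_{V,R}$ be the law of the state given $E(V,R)$.

Results like the next one go back to Kesten [14]; for four arms see [5, 9, 7]. We prove the form we need on $\mathbb Z^2$.

**Lemma 4.** *Let $V,V'$ be footprints of consecutive sizes at the edge $\langle0,(1,0)\rangle$, the larger size being $s$. Then for $R\ge4s$,*
$$d_{TV}(\nu_{V,R},\nu_{V',R})\le C(s/R)^c.$$

*Proof.* Take independent configurations $\omega,\omega'$. Let $\mathbf E$ be the event that $\omega\in E(V,R)$ and $\omega'\in E(V',R)$. By (3), each of these two events has probability $\asymp\pi(s,R)$. For a large constant $\Lambda$, put $r_j=s\Lambda^j$, and consider the scales $1\le j\le J$, where $J$ is maximal with $2r_{J+1}\le R$. Let $\mathcal F_j$ be generated by both configurations in $B(r_j)$.

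*Step 1: swapping.* Let $\omega_j$ equal $\omega$ in $B(4r_j)$ and $\omega'$ elsewhere, and define $\omega_j'$ symmetrically. Call $j$ a *swap scale* if

- $\omega,\omega_j\in E(V,r_{j+1})$ and $\omega',\omega_j'\in E(V',r_{j+1})$, and
- each of $\omega,\omega'$ has exactly two crossing clusters in $A(8r_j,r_{j+1})$.

In each of the four configurations, the two crossing clusters are then marked and not joined to each other. So the state at radius $r_{j+1}$ is determined by the edges of $A(8r_j,r_{j+1})$. Hence the state at radius $R$ of $(V,\omega_j)$ is that of $(V',\omega')$, and the state of $(V',\omega_j')$ is that of $(V,\omega)$.

Map $(\omega,\omega')$ to $(\omega_j,\omega'_j)$, where $j$ is the first swap scale. This does not change the first swap scale, so the map is a measure-preserving involution. It preserves $\mathbf E$ and exchanges the two states. Therefore
$$d_{TV}(\nu_{V,R},\nu_{V',R})\le\mathbb P(\text{no swap scale}\mid\mathbf E).\tag{3.2}$$

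*Step 2: most scales are good.* Call $j$ *bad for $\omega$* if $\mathbb P(E(V,2r_j)\mid\mathcal F_j)<\delta$, and similarly for $\omega'$. Call $j$ *good* if it is bad for neither.

Let $j_1<\dots<j_m$. On $E(V,R)$, each $E(V,2r_{j_i})$ holds, and each of the annuli
$$A(s,r_{j_1}),\ A(4r_{j_1},r_{j_2}),\ \dots,\ A(4r_{j_m},R)$$
has two crossing clusters. Conditioning successively and using (2),
$$\mathbb P\big(E(V,R),\ j_1,\dots,j_m\text{ bad for }\omega\big)\le(C\delta)^m\pi(s,R),$$
with $C$ independent of $\Lambda$. Sum over sets of $\lceil J/4\rceil$ scales, and fix $\delta$ small. Given $\mathbf E$, fewer than $J/2$ scales are good with probability at most $C2^J(C\delta)^{J/4}\le C2^{-J}$.

*Step 3: swapping at a good scale.* Condition on $\mathcal F_j$ with $j$ good, and write $r=r_j$. Consider the two horizontal corridors $\pm[3r,6r]\times[-r/2,r/2]$ and the two vertical ones obtained by rotation. Each has an inner and an outer end square. In the next two events, "colour" means open for horizontal corridors and dual for vertical ones, and paths of one colour must avoid the corridors of the other.

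- The *inner event* depends on $B(4r)$. Each inner end square has a transversal crossing of its colour. The two open crossings are joined to $V$ by open paths, and the two dual crossings are joined to each other by a dual path.
- The *outer event* depends on $A(5r,R)$. Each outer end square has a transversal crossing of its colour, joined to $\partial B(R)$ by a path of that colour.

By (3), the outer event has probability at least $c\pi(r,R)$.

The inner event has conditional probability at least $c(\delta)$. Indeed, on $E(V,2r)$ there are two open paths from $V$ to $\partial B(2r)$, and a dual path separating them, which must enter $B(s)$. Apply (3) with $\delta/2$ to their four terminal crossings of $\operatorname{Ann}(r,2r)$. With conditional probability at least $\delta/2$, these crossings can be made well separated without moving their inner extremities. They can then be extended to the end squares. The same holds for $(V',\omega')$.

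Require both events for both $\omega$ and $\omega'$. Require also that every corridor be crossed lengthwise in its colour in each of $\omega,\omega',\omega_j,\omega_j'$. Given the edges outside the corridors, all these events are increasing in the horizontal corridors and decreasing in the vertical ones. By the Harris inequality and RSW, they hold together with conditional probability at least $c(\delta)\pi(r,R)^2$. In each of the four configurations, two open arms from the footprint to $\partial B(R)$ are then separated by a dual path. So $\mathbf E$ and the first condition for a swap scale hold.

By (2), the conditional probability that $\mathbf E$ holds and the second condition fails is at most $C\Lambda^{-c}\pi(r,R)^2$. Also $\mathbb P(\mathbf E\mid\mathcal F_j)\le C\pi(r,R)^2$. Fixing $\Lambda$ large, we conclude that
$$\mathbb P(j\text{ is a swap scale}\mid\mathcal F_j,\mathbf E)\ge c'>0\qquad\text{when $j$ is good.}$$

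Goodness of $j$ is $\mathcal F_j$-measurable, and being a swap scale is $\mathcal F_{j+1}$-measurable. So the right side of (3.2) is at most $C2^{-J}+(1-c')^{J/2}$. ∎

## 4. Limit theorems for the outlets

### 4.1. Proof of Theorem 1

This is a standard blocking argument based on (5). Remove the last $\lceil\log^2j\rceil$ indices from the block $(j^3,(j+1)^3]$, and let $\zeta_j$ be the sum of $O_k-a_k$ over the remaining ones. Then $\mathbb E\zeta_j^4\le Cj^4$.

Outside an event of probability $Cj^{-8}$, the variable $\zeta_j$ takes one of $j^3+1$ values. Its absolute regularity coefficient with respect to $(\zeta_i)_{i<j}$ is therefore at most $Cj^3e^{-c\log^2j}+Cj^{-8}$, which is summable. Berbee's lemma [1] gives independent variables $\zeta_j^*$, distributed as $\zeta_j$, with $\zeta_j^*=\zeta_j$ for all large $j$ almost surely.

By Skorokhod embedding, $\sum_{j\le m}\zeta_j^*=\mathbf B(\sum_{j\le m}\theta_j)$, where the $\theta_j$ are independent, $\mathbb E\theta_j=\operatorname{Var}\zeta_j$ and $\mathbb E\theta_j^2\le Cj^4$. Kolmogorov's criterion gives $\sum_{j\le m}(\theta_j-\mathbb E\theta_j)=o(m^{2.55})$ almost surely.

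Let $n$ lie in block $m+1$. Summability of the covariances gives $b(n)^2=\sum_{j\le m}\operatorname{Var}\zeta_j+O(m^2)$. Thus $\sum_{j\le m}\theta_j=b(n)^2+O(n^{0.85})$, and
$$\sum_{j\le m}\zeta_j=\mathbf B(b(n)^2)+O(n^{0.43}).$$

Almost surely $O_k\le k^{0.01}$ for large $k$, so the removed indices contribute $O(m^{1.1})$. By the maximal inequality of [17], the partial sums within block $j$ exceed $j^{1.3}$ with probability at most $Cj^{-1.2}$. The incomplete block therefore contributes $O(m^{1.3})=O(n^{0.44})$.

The law of the iterated logarithm follows from that for $\mathbf B$, since $b(n)^2\asymp n$ and $b(n)^2$ has bounded increments. ∎

### 4.2. Proof of Theorem 2

Let $\varepsilon$ be a power of two that is smaller than a large negative power of $K$, with $\varepsilon n\ge1$.

**Lemma 5.** *We have $d_{TV}(Z(\Pi^0),Z(\Pi^{\varepsilon n}))\le K^C\varepsilon^c$.*

*Proof.* Let $s'<s\le\varepsilon n$ be consecutive sizes. It suffices to prove the bound $K^C(s/n)^c$ for $Z(\Pi^{s'})$ and $Z(\Pi^s)$, since these bounds form a geometric series.

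Let $F$ be a function of $Z$ with values in $[0,1]$. For $\lambda\in[0,1]$, let $\Pi$ be the Poisson process with intensity $\lambda q_s$ for size $s$ and $(1-\lambda)q_{s'}$ for size $s'$. Write $D_xF=F(\Pi\cup\{x\})-F(\Pi)$. The perturbation formula for Poisson processes [16, Chapter 19] gives
$$\frac d{d\lambda}\mathbb EF(\Pi)=\sum_{e\in\mathcal E}\int_0^1\big(q_s\,\mathbb ED_{(e,s,t)}F-q_{s'}\,\mathbb ED_{(e,s',t)}F\big)\,dt.\tag{4.1}$$

Fix $e$ and $t$. Translate and rotate so that $e=\langle0,(1,0)\rangle$. Let $x$ be either of the two sprinkles, with footprint $V$ and intensity $q$. Choose a power of two $R\asymp s(n/s)^{\beta/5}$, so that $4s\le R\le\rho/4$. Let $H$ be the event that no footprint of $\Pi$ meets $B(R)$.

By (b), $|D_xF|\le\mathbf 1_{W(0;2R,\rho)}$. This event is independent of $H$. Since $\mathbb P(H^c)\le CqR^2$, (3.1) and (2) give
$$q\,\mathbb E[|D_xF|;H^c]\le K^Cq^2R^2\pi(R,n)\le\frac{K^C}{n^2}\Big(\frac Rs\Big)^4\Big(\frac sn\Big)^\beta.\tag{4.2}$$

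On $H$, the graph defining $\Gamma(\Pi\cup\{x\})$ depends on $V$ and on $\omega|_{B(R)}$ only through $\xi_R(V)$. Moreover, $x$ can lie on this chordless path only if $E(V,R)$ holds. Integrating over $\Pi$ and the edges not in $B(R)$, we obtain
$$\mathbb E[D_xF;H]=\mathbb P(E(V,R))\,\nu_{V,R}(G).$$
The function $G$ of the state is the same for both sizes, and $|G|\le K^C\pi(R,n)$ by (b) and (3.1).

In the same way, the normalizing probability $v_s(n)$ or $v_{s'}(n)$ equals $\mathbb P(E(V,R))\,\nu_{V,R}(G_0)$. Again $G_0$ is the same for both sizes, and $0\le G_0\le C\pi(R,n)$. By (2), $\nu_{V,R}(G_0)\ge c\pi(R,n)$. The factor $\mathbb P(E(V,R))$ now cancels:
$$q\,\mathbb E[D_xF;H]=\frac{K^7}{n^2}\cdot\frac{\nu_{V,R}(G)}{\nu_{V,R}(G_0)}.$$
By Lemma 4, the values of this expression for the two sizes differ by at most $K^Cn^{-2}(s/R)^c$. Together with (4.2), this bounds the integrand in (4.1) by $K^Cn^{-2}(s/n)^c$. Since $|\mathcal E|\le CK^6n^2$, the lemma follows. ∎

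Now let $n=2^k$, $n'=2^{k'}$ and $\eta=\Delta(k,k')+2^{-\min(k,k')}$, which we may assume is small. Rescale the two lattices by $1/n$ and $1/n'$, and couple the critical configurations to be $\eta$-close with probability at least $1-\eta$. By Lemma 6 of the Appendix,
$$|v_{\varepsilon n}(n)-v_{\varepsilon n'}(n')|\le C\varepsilon^{-C}\eta^c,\tag{4.3}$$
and both numbers are at least $c\varepsilon^2$.

Spread each sprinkle uniformly over the mesh cell at its location. The processes of sizes $\varepsilon n$ and $\varepsilon n'$ become planar Poisson processes with densities $2K^7/v_{\varepsilon n}(n)$ and $2K^7/v_{\varepsilon n'}(n')$. Their supports agree outside an $O(\eta)$-neighbourhood of their boundaries. Couple them independently of the configurations. Except with probability $(K/\varepsilon)^C\eta^c$, they have the same points and times, and corresponding sprinkles lie in the same annuli.

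The expected number of pairs among the sprinkles, source and sink is at most $(K/\varepsilon)^C$. Apply Lemma 6 to each pair. The two graphs, and hence the two vectors $Z$, coincide except with probability $(K/\varepsilon)^C\eta^c$.

With Lemmas 1 and 5, the distance in the theorem is at most
$$C_lK^{-c}+K^C\varepsilon^c+(K/\varepsilon)^C\eta^c.$$
Take $\varepsilon$ to be a large negative power of $K$, and then $K$ to be a small negative power of $\eta$. Since $\eta\ge\max(1/n,1/n')$, the requirements on $n$ and $n'$ are met. ∎

### 4.3. Proof of Theorem 3

By Lemma 7 of the Appendix, $\Delta(k,k')\to0$ as $k,k'\to\infty$. By Theorem 2, the laws of $(O_k,\dots,O_{k+l})$ form a Cauchy sequence for every $l$. Their limits are consistent and invariant under the shift.

The moment bounds in (5) give $a_k\to a\in(0,\infty)$ and $\operatorname{Cov}(O_k,O_{k+j})\to c_j$. The covariance bound and dominated convergence give
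$$b(n)^2/n\to\sigma^2:=c_0+2\sum_{j\ge1}c_j,$$
and $\sigma^2>0$ because $b(n)^2\asymp n$. The remaining assertions follow from Theorem 1. ∎

## 5. Further results for the ponds

### 5.1. Proof of Theorem 4

*Step 1: the slopes of $\phi$ and $\psi$.* By (4.3) and Lemma 7, $v_{2^k}(2^{k+m})$ converges as $k\to\infty$, for each large $m$. Call the limit $v(m)$. By (2), $\log v(m)$ is additive up to a bounded error, so $\log v(m)=-\alpha m+O(1)$ for some $\alpha$. Thus
$$|\log\pi(2^k,2^{k+m})+\alpha m|\le C\qquad(k\ge k_0(m)),\tag{5.1}$$
with $C$ independent of $m$. Lemmas 6 and 7 give the same conclusion for $\pi_1$, with another exponent. Chaining steps of $m$ scales identifies the two exponents with those in Theorem A. Using (4), it also shows that for every $\varepsilon>0$ and all $j,k$,
$$\big|\phi(j)-\phi(k)-\tfrac34(j-k)\big|+\big|\psi(j)-\psi(k)-\tfrac{91}{48}(j-k)\big|\le\varepsilon|j-k|+C_\varepsilon.\tag{5.2}$$

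*Step 2: reduction to one scale.* Put $j=\lceil\log^2k\rceil$. Almost surely, the following hold for all large $k$.

1. $\operatorname{Ann}(2^k,2^{k+j})$ contains an open circuit and a $p_{2^{k+j}}$-closed dual circuit around the origin.
2. No $p_{2^{k-j}}$-closed dual circuit around the origin leaves $B(2^{k-2})$.
3. For some $i\in[k-j,k-3]$, $\operatorname{Ann}(2^i,2^{i+1})$ contains an open circuit around the origin whose cluster has at least $c2^{\psi(i)}$ vertices.
4. $|\mathcal S\cap B(2^{k+j})|\le k^22^{\psi(k+j)}$.

Items 1 and 2 follow from (1) and (4). For item 3, the second moment estimate of [14] shows that each annulus contains such a circuit and cluster with probability bounded below, and the annuli are independent. Item 4 follows from Markov's inequality and Járai's bound $\mathbb E|\mathcal S\cap B(2^k)|\le C2^{\psi(k)}$ [13, Theorem 1].

Take $k=\tilde Q_n:=\min\{k:\mathbf N(k)\ge n\}$. Some outlet $\hat e_m$ with $m\ge n$ lies in $B(2^k)$, and some outlet $\hat e_{m'}$ with $m'\le n$ does not lie in $B(2^{k-1})$.

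An open cluster that meets $\mathcal S$ lies in a single pond. The ponds after $\hat e_m$ meet the open circuit in item 1, so the first $m$ ponds do not. The first $m'$ ponds reach $\partial B(2^{k-1})$, so they contain the cluster in item 3. This bounds $\hat R_n$ and $\hat M_n$ from both sides.

The edge $\hat e_m$ is joined to infinity at level $\hat\tau_m$, so $\hat\tau_n\ge\hat\tau_m\ge p_{2^{k+j}}$ by item 1. The outer boundary of the first $m'$ ponds is a dual circuit through the dual of $\hat e_{m'}$, with weights at least $\hat\tau_{m'}$. So $\hat\tau_n\le\hat\tau_{m'}\le p_{2^{k-j}}$ by item 2.

Since $\tilde Q_n\asymp n$, and $\phi$ and $\psi$ have bounded increments, we obtain almost surely
$$\big(\log\hat R_n,\,-\log(\hat\tau_n-p_c),\,\log\hat M_n\big)=\big(\tilde Q_n,\,\phi(\tilde Q_n),\,\psi(\tilde Q_n)\big)+O(\log^2n).\tag{5.3}$$

*Step 3: inversion.* Let $Q$ denote either $Q_n$ or $\tilde Q_n$. Theorem 1 and Lemma 3, applied at $Q-1$ and at $Q$, give
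$$a(Q)+\mathbf B(b(Q)^2)=n+O(n^{0.45}).$$
Since $a(T_n)=n+O(1)$ and $a_k\asymp1$, it follows that $|Q-T_n|=O(n^{0.51})$. Hence $\mathbf B(b(Q)^2)=\mathbf B(b(T_n)^2)+O(n^{0.26})$.

By Theorem 3, $a(Q)-a(T_n)=(a+o(1))(Q-T_n)$. Together with (5.2) and (5.3), this yields almost surely
$$Y_n-y_n=-\frac{\mathbf u+o(1)}a\,\mathbf B(b(T_n)^2)+O(n^{0.45}).$$
Now $T_n\sim n/a$ and $b(T_n)^2\sim\sigma^2n/a$, and $b(T_n)^2$ has bounded increments. The invariance principle and the law of the iterated logarithm follow from Brownian scaling and the corresponding law for $\mathbf B$. The strong law follows because $y_n/n\to\mathbf u/a$ by (5.2).

Finally, [6, Corollaries 2 and 3] show that the second and third coordinates of $(Y_n-y_n)/\sqrt n$ are bounded in $L^2$. Their means therefore tend to zero, and they may be centred at their expectations. ∎

### 5.2. Proof of Corollary 1

Theorem 2 and the moment bounds give $|a_k-a|\le C2^{-ck}$. Hence $a(n)=an+O(1)$ and $T_n=n/a+O(1)$.

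By (4.3), $|v_{2^k}(2^{k+m})-v(m)|\le C2^{Cm-ck}$, whereas $v(m)\ge c4^{-m}$. So (5.1) holds for all $m\le c'k$ once $k$ is large. The same applies to $\pi_1$. Scale $k$ is reached in $O(\log k)$ such steps, so $\phi(k)=\frac34k+O(\log k)$ and $\psi(k)=\frac{91}{48}k+O(\log k)$. ∎

## Appendix: Loops and connections

That the loops determine the clusters in the scaling limit is shown in [2]. We need a quantitative version.

We begin with an observation. For mesh at most $\eta$ and $\theta\ge C\eta$, call a configuration *degenerate* if $[-2/\theta,2/\theta]^2$ contains two loops of diameter at least $\theta/2$, one surrounding the other, whose maximal abscissae differ by at most $2\eta$. The outer loop then passes within $2\eta$ of the rightmost point of the inner loop. This produces five alternating half-plane arms from distance $O(\eta)$ to distance $c\theta$. By (2),
$$\mathbb P(\text{degenerate})\le C(\theta\eta)^{-2}(\eta/\theta)^{2+c}\le C\theta^{-C}\eta^c.\tag{A.1}$$

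**Lemma 6.** *Let $\omega_1,\omega_2$ be critical configurations with mesh at most $\eta$ that are $\eta$-close with probability at least $1-\eta$. Let $U,U'$ be axis-parallel squares in $[-1/\varepsilon,1/\varepsilon]^2$ of side at least $\varepsilon$; the set $U'$ may instead be the complement of such a square. Let $U_i,U_i'$ be lattice approximations within distance $\eta$. Then, with probability at least $1-C\varepsilon^{-C}\eta^c$, we have $U_1\leftrightarrow U_1'$ in $\omega_1$ if and only if $U_2\leftrightarrow U_2'$ in $\omega_2$.*

*Proof.* Let $\theta=\eta^\gamma$, with $\gamma<1/8$ so small that (A.1) is a positive power of $\eta$. We may assume that $\theta/\varepsilon$ is small. Superscripts $\pm$ denote enlargement or shrinking of a set by $10\eta$.

If $\operatorname{dist}(U,U')\le\theta$, consider a point near both sets. With probability at least $1-C(\theta/\varepsilon)^c$, each configuration has an open circuit around this point that joins them. So assume $\operatorname{dist}(U,U')>\theta$.

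We first show that in either configuration
$$\mathbb P(U^+\leftrightarrow U'^+,\ U^-\not\leftrightarrow U'^-)\le C\varepsilon^{-1}\eta^{1/2}+C(\eta^{1/4}/\theta)^c.\tag{A.2}$$
Shrink one set at a time. Suppose that an open path from the other set first hits $U^+$ at $z$, while a dual circuit separates that set from $U^-$. The circuit passes within $O(\eta)$ of $z$. So there are three alternating arms outside $U^-$, from distance $O(\eta)$ of $z$ to distance $\theta/2$. If $z$ is at least $2\eta^{1/4}$ from the corners, use the half-plane bound $C(\eta^{3/4})^2$ at each of $O(1/(\varepsilon\eta))$ positions. Otherwise use the one-arm bound around the corner. This proves (A.2).

Now assume that the configurations are $\eta$-close and nondegenerate, and that no cluster meeting $[-2/\varepsilon,2/\varepsilon]^2$ leaves $[-1/\theta,1/\theta]^2$. Let $\mathcal K$ be a cluster of $\omega_1$ that meets $U_1$ and $U_1'$, and let $\ell$ be its outer loop. A loop $\ell'$ of $\omega_2$ within $\eta$ of $\ell$, of the same type, is the outer loop of a cluster $\mathcal K'$. We claim that $\mathcal K$ lies within $5\eta$ of $\mathcal K'$.

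Suppose that $v\in\mathcal K$ is farther away. Comparing winding numbers, $\ell'$ surrounds $v$. So $v$ lies in a hole of $\mathcal K'$, at distance more than $4\eta$ from its boundary loop $h'$. A loop $h$ of $\omega_1$ of the same type, within $\eta$ of $h'$, also surrounds $v$. Its type differs from that of $\ell$, and $\mathcal K$ cannot cross it, so $h$ surrounds $\ell$. But $h'$ lies inside $\ell'$, so the maximal abscissa of $h$ exceeds that of $\ell$ by at most $2\eta$. This contradicts nondegeneracy.

Thus $U^+\leftrightarrow U'^+$ in $\omega_2$. Outside the event in (A.2), it follows that $U_2\leftrightarrow U_2'$. Exchanging $\omega_1$ and $\omega_2$ completes the proof. ∎

The loops in Theorem A carry no types. The last lemma restores them.

**Lemma 7.** *Theorem A implies that $\Delta(k,k')\to0$ as $k,k'\to\infty$.*

*Proof.* Fix $\theta>0$. Theorem A gives couplings and numbers $\eta\to0$ such that, with probability tending to one, the loops of diameter at least $\eta$ in $[-1/\eta,1/\eta]^2$ are matched injectively within distance $\eta$.

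With probability tending to one, neither configuration is degenerate. Also, each loop of diameter at least $\theta/2$ in $[-2/\theta,2/\theta]^2$ surrounds a ball of radius $2\eta$. This is because, by RSW, a macroscopic open or dual crossing is attached with high probability to a small macroscopic circuit of its own colour.

If one such loop surrounds another, their partners surround a common point and are therefore nested. By nondegeneracy, they are nested in the same order. So the matching preserves the nesting relation in both directions.

Types alternate along nested loops. With probability at least $1-C\theta^c$, some loop in $[-1/\theta,1/\theta]^2$ surrounds $[-\theta^{-1/2},\theta^{-1/2}]^2$. On these events, the matching either preserves the types of all loops of diameter at least $\theta$ in the latter square, or reverses them all.

Passing to the dual configuration, shifted by half a mesh diagonal, preserves the law and reverses the types. It moves the loops by at most one mesh. Apply this operation to the first configuration according to an independent fair coin. Apply it to the second when needed to make the types agree, and according to the same coin if the events above fail. Given the original pair, each configuration is dualized with probability $1/2$, so both marginal laws are preserved. Hence $\limsup\Delta(k,k')\le C\theta^c$, and $\theta$ was arbitrary. ∎
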